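\documentclass{amsart}
\usepackage{amssymb,amsmath,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\G{\mathbb{G}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\L{\mathbb{L}}
\def\k{\Bbbk}
\def\mot{\mathrm{mot}}
\def\M{\mathcal{M}^{\hat\mu}}
\def\ta{\widetilde{\alpha}}
\def\tm{\widetilde{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title[The first nontrivial pole]{The strong monodromy conjecture for the first nontrivial pole of singularities with small minimal exponent}
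\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study hypersurface singularities of multiplicity $d$ whose minimal exponent $\ta$ is at most $1+1/d$, together with their suspensions by quadratic forms. These include all singularities of corank at most four. With no nondegeneracy or isolatedness hypothesis, we prove that the local motivic zeta function, and the local Igusa zeta functions at every prime, have no pole to the right of $-\ta$ except the trivial one. When $1<\ta<1+1/d$, we give a valuative formula for $\ta$. We also show that $-\ta$ is then a motivic pole whose order equals its multiplicity as a root of the Bernstein--Sato polynomial.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The poles of Igusa's zeta function govern the number of solutions of a polynomial congruence modulo high powers of a prime. According to the strong monodromy conjecture, their real parts are roots of the Bernstein--Sato polynomial. The same is expected of the motivic and topological zeta functions.

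The rightmost poles matter most. The first of them is read off from a log resolution, and is minus the log canonical threshold. For a rational singularity, however, it is $-1$, as it is at a smooth point. The singularity shows up only in the next pole, which determines the error term in the count of solutions and the decay of exponential sums. The conjecture predicts that this pole is at most minus Saito's minimal exponent.

A resolution does not settle this prediction. Blowing up repeatedly along the strict transform produces candidate poles as close to $-1$ as one likes, and all of them must be shown to cancel. In this paper we prove the cancellation when the minimal exponent lies in an explicit range. We impose no condition on the Newton polyhedron, on the singular locus, or on the residue characteristic. We do not prove the whole conjecture: our theorems say nothing about poles to the left of the minimal exponent.

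\subsection{Main results}\label{ss:main}

Let $\k$ be a subfield of $\C$, and let $f\in\k[x_1,\dots,x_n]$ be a nonzero polynomial whose zero scheme is singular at $0$. Write $b_f(s)$ for the Bernstein--Sato polynomial at $0$. The \emph{minimal exponent} $\ta=\ta(f)$ is minus the largest root of $b_f(s)/(s+1)$. We write $\tm=\tm(f)$ for the multiplicity of this root in $b_f(s)/(s+1)$.

Let $\M$ be the Grothendieck ring of $\k$-varieties with good $\hat\mu$-action, with $\L$ inverted. The local motivic zeta function is
\[
Z_\mot(T)=\sum_{m\ge1}[X_m]\,\L^{-mn}T^m\in\M\llbracket T\rrbracket ,
\]
where $X_m$ is the variety of $m$-jets $\gamma$ based at $0$ with $f(\gamma)\equiv t^m \bmod t^{m+1}$. If the base point is allowed to range over an open set $U$, we write $Z_{\mot,U}(T)$.

\begin{definition}
A series $Z(T)\in\M\llbracket T\rrbracket$ is \emph{bounded by $(\lambda,e)$} if, for some positive integer $b$ with $\lambda b\in\Z$,
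\[
(1-\L^{-1}T)\,(1-\L^{-\lambda b}T^b)^e\,Z(T)\in\M\Big[T,\frac1{1-\L^{-\nu}T^{N}}\Big]_{\nu,N\in\Z_{>0},\ \nu/N>\lambda}.
\]
\end{definition}

\noindent Thus, apart from a simple pole at $-1$, the candidate poles are at most $-\lambda$, and $-\lambda$ has order at most $e$.

In suitable \'etale coordinates at $0$ we can write
\begin{equation}\label{e:split}
f=c_1x_1^2+\dots+c_rx_r^2+g(x_{r+1},\dots,x_n),\qquad c_i\in\k^\times .
\end{equation}
One may take $r=0$, or one may take $r$ to be the rank of the Hessian. We assume $g\ne0$, since the case of a quadratic form is classical. Let $d\ge2$ be the multiplicity of $g$, and put
\[
\theta:=\frac r2+1+\frac1d .
\]

\begin{theorem}\label{thm:motivic}
There is a set of candidate poles for $Z_\mot(T)$ contained in $\{-1\}\cup(-\infty,-\min\{\ta,\theta\}]$. If $\ta<\theta$, then $Z_\mot(T)$ is bounded by $(\ta,\tm)$.
\end{theorem}

\noindent By specialization, the same bounds hold for the local topological zeta function.

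The $p$-adic statement does not follow by specialization, because it includes the primes of bad reduction. Let $\k=K$ be any finite extension of $\mathbb Q_p$, abstractly embedded in $\C$, with $q$ elements in its residue field. For a Schwartz--Bruhat function $\Phi$ and a character $\chi$ of $\mathcal O_K^\times$, let
\[
Z_{\Phi,\chi}(s)=\int_{K^n}\Phi(x)\,\chi(\ac f(x))\,|f(x)|^s\,dx .
\]

\begin{theorem}\label{thm:padic}
If $\Phi$ is supported sufficiently near $0$, then $(1-q^{-1-s})Z_{\Phi,\chi}(s)$ is holomorphic for $\Re(s)>-\min\{\ta,\theta\}$. If $\ta<\theta$, its poles on the line $\Re(s)=-\ta$ have order at most $\tm$.
\end{theorem}

The \emph{corank} of $f$ at $0$ is $n$ minus the rank of its Hessian.

\begin{corollary}\label{cor:corank}
Suppose $f$ has corank at most $4$ at $0$, as is automatic for $n\le4$. Then $Z_\mot(T)$ has a set of candidate poles in $\{-1\}\cup(-\infty,-\ta]$. Over every $p$-adic field, $(1-q^{-1-s})Z_{\Phi,\chi}(s)$ is holomorphic for $\Re(s)>-\ta$ when $\Phi$ is supported near $0$.
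\end{corollary}

In the next two theorems $r=0$, so $d$ is the multiplicity of $f$. The first shows that the bound of Theorem~\ref{thm:motivic} is attained.

\begin{theorem}\label{thm:exact}
Suppose $1<\ta<1+1/d$, and let $U$ be a sufficiently small Zariski neighborhood of $0$. Then $Z_{\mot,U}(T)$ is bounded by $(\ta,\tm)$, but not by $(\ta,\tm-1)$. If the singularity is isolated, the same holds for $Z_\mot(T)$.
\end{theorem}

Choose linear coordinates $(y,w)$ on $\A^1\times\A^{n-1}$ such that $f(y,0)$ vanishes to order $d$, and put $f_j=\partial_y^jf/j!$. For a divisorial valuation $v$, let $A(v)$ be its log discrepancy, and set
\[
v(\rho):=\min\Big\{v(f),\ \max_{2\le j\le d}\frac{j\,v(f_1)-v(f_j)}{j-1}\Big\}.
\]

\begin{theorem}\label{thm:formula}
Suppose $1<\ta<1+1/d$. Then
\[
\ta=\min_v\frac{A(v)}{v(\rho)},
\]
where $v$ runs over the divisorial valuations with $v(\rho)>0$ whose center contains $0$. On a log resolution of $f$ and the ideals $(f,f_j)$, the number $\tm$ is the largest dimension of a cone of monomial valuations attaining the minimum.
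\end{theorem}

\subsection{Background and motivation}\label{ss:background}

We recall the facts about the minimal exponent that we need. The log canonical threshold at $0$ is $\min\{\ta,1\}$ \cite[Theorem~10.6]{Kol97}. A singular germ of multiplicity $d$ in $n$ variables has $\ta\le n/d$ \cite[Theorem~E]{MP20}. By Saito's Thom--Sebastiani theorem \cite{Sai94}, the decomposition \eqref{e:split} gives
\begin{equation}\label{e:TS}
\ta(f)=\frac r2+\ta(g),\qquad \tm(f)=\tm(g).
\end{equation}

For a smooth function $\Phi$ supported near $0\in\C^n$, consider the meromorphic function
\[
\widetilde Z_\Phi(\sigma):=(\sigma+1)\int_{\C^n}\Phi\,|f|^{2\sigma}.
\]
Applying Bernstein's functional equation $l$ times shows that $b_f(\sigma)\cdots b_f(\sigma+l-1)\int\Phi|f|^{2\sigma}$ is holomorphic for $\Re(\sigma)>-l/2$. This gives the following; see also \cite[Theorem~5.3.2]{Igu00}.

\begin{theorem}\label{thm:bernstein}
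The function $\widetilde Z_\Phi$ is holomorphic for $\Re(\sigma)>-\min\{\ta,2\}$. If $\ta<2$, its pole at $-\ta$ has order at most $\tm$.
\end{theorem}

The converse is a theorem of Davis, L\H orincz, and Yang. We state the case that we need. It is used only for Theorems~\ref{thm:exact} and~\ref{thm:formula}.

\begin{theorem}[\cite{DLY24}]\label{thm:DLY}
If $1<\ta<2$, then there are functions $\Phi$, supported arbitrarily near $0$, for which $\widetilde Z_\Phi$ has a pole of order $\tm$ at $-\ta$.
\end{theorem}

\subsection{Prior results}

Loeser proved the strong conjecture for plane curves \cite{Loe88}. Larson, Payne, and Stapledon proved the eigenvalue form of the motivic conjecture for nondegenerate singularities with simplicial Newton polyhedron \cite{LPS}. Their paper is our starting point, and we follow it in removing candidate poles inside the equivariant Grothendieck ring. Their theorem concerns all poles of a special class of polynomials, so it neither contains nor is contained in ours. For hyperplane arrangements see \cite{DY26}, and for weighted homogeneous isolated singularities at large primes see \cite{NY26}.

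There are two recent results for arbitrary polynomials. Esterov treats poles of order at least $n-1$ \cite{Est26}. Budur, Shi, and Zuo show that the divisors on the log canonical model give roots of $b_f$ \cite{BSZ26}. The roots obtained in that way lie in $[-1,0)$. Likewise, the optimal estimates for exponential sums in \cite{CMN19} concern singularities that are not rational. For rational singularities, a strong log resolution gives a lower bound for $\ta$ \cite{MP20}. Koll\'ar observed that this bound depends on the resolution \cite[\S10]{Kol97}. Theorem~\ref{thm:formula} replaces it by an exact formula in our range.

\subsection{Methods and structure of the paper}

We restrict $f$ to the lines parallel to the $y$-axis. Where Hensel's lemma applies on such a line, the values of $f$ are equidistributed, and only the pole $-1$ arises. A function $\rho$ measures the scale at which the lemma starts to apply. In Section~\ref{sec:hensel} we bound the remaining poles by the integrability threshold $\lambda$ of $\rho$.

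The main task is to compare $\lambda$ with $\ta$. To the left of $-1$, the integral of $|f|^{2\sigma}$ exists only by analytic continuation, so the usual positivity argument is lost. We recover it on each line. If $P$ is a polynomial of degree $d$ and $-1-1/d<\sigma<-1$, then the continued integral $\int_\C|P|^{2\sigma}$ is always \emph{negative}. Hence the contributions of different lines cannot cancel.

This sign reflects the definiteness of a Hermitian form of Deligne and Mostow \cite[\S2]{DM86}, and is analogous to the area theorem for univalent functions. The relation between such forms and regularized integrals is also used in \cite{BSZ26}. We need a quantitative version that remains sharp as the roots of $P$ collide, and we prove one in Section~\ref{sec:area}. Estimates of this kind for convergent integrals are due to Phong and Sturm \cite{PS00}.

Section~\ref{sec:minimal} compares $\lambda$ with $\ta$ and proves all the results above except Theorem~\ref{thm:exact}. That theorem is proved in Section~\ref{sec:order}, where the same sign appears in a count of components of contact loci.

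\subsection{Notation}

We write $F\lesssim G$ if $F\le CG$ for a constant $C$, and $F\asymp G$ if also $G\lesssim F$. Constants may depend on $f$ and $d$. They are uniform for exponents in a compact subset of the stated range. Area measure on $\C$ is $dA$. A divisorial valuation is a positive rational multiple of the order of vanishing along a prime divisor on a birational model.

\section{Examples}

\subsection{Basic examples}

\begin{example}\label{ex:triple}
Every triple point can be written in analytic coordinates as $f=y^3+a(w)y+b(w)$. Here
\[
v(\rho)=\min\Big\{v(f),\ \max\big\{2v(3y^2+a)-v(y),\ \tfrac32v(3y^2+a)\big\}\Big\}.
\]
In four variables $\ta\le4/3$. So Theorems~\ref{thm:exact} and~\ref{thm:formula} apply to every rational triple point in $\A^4$ with $\ta\neq4/3$, however degenerate $a$ and $b$ may be.
\end{example}

\begin{example}\label{ex:sum}
Let $f=y^d+b(w)$, where $b$ has multiplicity at least $d$. Then $v(\rho)=\min\{d\,v(y),v(b)\}$. The minimum of $A(v)/v(\rho)$ is therefore $1/d+\lct(b)$, whereas $\ta=1/d+\ta(b)$. The two agree exactly when $\ta\le1+1/d$.
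\end{example}

\section{The Hensel radius and candidate poles}\label{sec:hensel}

\subsection{The Hensel radius}

Fix a smooth variety $U$ with a point $0$ and \'etale coordinates in which \eqref{e:split} holds. Passing to such an \'etale neighborhood does not change the local zeta functions. After a linear change, write $(x_{r+1},\dots,x_n)=(y,w)$, where $g(y,0)$ has order $d$.

We call $x_1,\dots,x_r,y$ the \emph{distinguished directions}. Put $d_y=d$ and $d_{x_i}=2$. When a distinguished direction $z$ is fixed, we write $f_j=\partial_z^jf/j!$. Shrink $U$ so that each $f_{d_z}$ is a unit. At a point of $U$ with values in a valued field, define
\[
\delta_z:=\min_{2\le j\le d_z}|f_1/f_j|^{1/(j-1)},\qquad R_z:=|f_1|\,\delta_z,\qquad \rho:=\max\{|f|,\ \max_zR_z\}.
\]
Indices with $f_j=0$ are omitted. For arcs, $p$-adic points, and valuations we also use the additive notation $\ord\rho$ or $v(\rho)$. When $r=0$ this agrees with the introduction.

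\begin{lemma}\label{l:truncate}
Suppose $|f|,|f_1|\le|f_{d_z}|$. Then $\max\{|f|,R_z\}$ is unchanged if each $|f_j|$ is replaced by $\max\{|f|,|f_j|\}$.
\end{lemma}

\begin{proof}
The number $R_z$ is the minimum of the terms $(|f_1|^j/|f_j|)^{1/(j-1)}$. If $|f_1|\le|f|$, the term with $j=d_z$ is at most $|f|$ both before and after the replacement. Suppose $|f_1|>|f|$. A term that changes has $|f_j|<|f|$, so it is at least $|f_1|$ both before and after. The term with $j=d_z$ is unchanged and is at most $|f_1|$.
\end{proof}

The hypothesis of the lemma holds for all arcs on $U$, and for complex or $p$-adic points near $0$. Below, $x+h$ denotes the point obtained by adding $h$ to the coordinate $z$ of $x$.

\begin{lemma}\label{l:hensel}
Let $x$ be an arc on $U$, or a $p$-adic point near $0$, with $f_1(x)\ne0$. For distinct $h,h'$ of absolute value less than $\delta_z(x)$, we have
\begin{gather*}
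|f(x+h)-f(x+h')-f_1(x)(h-h')|<|f_1(x)|\,|h-h'|,\\
|f_1(x+h)-f_1(x)|<|f_1(x)|.
\end{gather*}
Moreover, $R_{z'}(x+h)=R_{z'}(x)$ for every distinguished direction $z'$.
\end{lemma}

\begin{proof}
Write $\delta=\delta_z(x)$. We claim that $|f_j(x)|\delta^{j-1}\le|f_1(x)|$ for all $j\ge2$. For $j\le d_z$ this is the definition. For larger $j$ it follows from the case $j=d_z$. Indeed, on arcs $|f_j|\le1=|f_{d_z}|$ and $\delta\le1$, while at $p$-adic points $|f_j|\le C^j$ and $\delta\to0$ as $x\to0$.

Both inequalities now follow from Taylor's formula. It also gives $|f_j(x+h)-f_j(x)|<|f_1(x)|\delta^{1-j}$, so $\delta_z$ and $R_z$ are unchanged. By \eqref{e:split}, the other $R_{z'}$ do not depend on $z$.
\end{proof}

\subsection{The threshold}\label{ss:threshold}

Let $\pi\colon Y\to U$ be a log resolution of $f$ and of the ideals $(f,f_j)$, for all distinguished $z$ and $1\le j\le d_z$. We choose $\pi$ to be an isomorphism over $f\ne0$. Let $E_i$ be the components of $\pi^{-1}(f=0)$, with numerical data $(N_i,\nu_i)$. Let $E_I$ and $E_I^\circ$ be the usual closed and open strata. After shrinking $U$, every nonempty $E_I$ meets $\pi^{-1}(0)$.

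For such an $I$ and $u\in\R_{\ge0}^I$, put $N(u)=\sum u_iN_i$ and $\nu(u)=\sum u_i\nu_i$. By Lemma~\ref{l:truncate}, there is a rational piecewise linear function $\rho(u)$, with $0\le\rho(u)\le N(u)$, such that $\ord\rho=\rho(u)$ on arcs with contact vector $u$.

\begin{definition}
The \emph{threshold} $\lambda$ is the minimum of $\nu(u)/\rho(u)$ over all $I$ and all $u$ with $\rho(u)>0$. Its \emph{multiplicity} $e$ is the largest dimension of a cone on which $\nu=\lambda\rho$.
\end{definition}

If $v$ is a divisorial valuation centered on $U$ and $u_i=v(E_i)$, then $A(v)\ge\nu(u)$ and $v(\rho)=\rho(u)$. Hence
\begin{equation}\label{e:valuative}
A(v)\ge\lambda\,v(\rho).
\end{equation}

\begin{lemma}\label{l:H}
For real $\sigma$, let $H(\sigma)=\int\rho^{2\sigma}$, taken over a small neighborhood of $0$ in $U(\C)$. Then $H(\sigma)$ is finite exactly when $\sigma>-\lambda$, and $H(\sigma)\asymp(\sigma+\lambda)^{-e}$ as $\sigma\downarrow-\lambda$. Moreover, $\lambda(f)=r/2+\lambda(g)$ and $e(f)=e(g)$.
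\end{lemma}

\begin{proof}
Pull back to $Y$ and use logarithmic polar coordinates. By Lemma~\ref{l:truncate},
\[
H(\sigma)\asymp\sum_I\int_{\R^I_{\ge0}}\exp\big(-2\nu(u)-2\sigma\rho(u)\big)\,du .
\]
Subdivide into simplicial cones on which $\rho$ is linear. A cone with generators $u^1,\dots,u^l$ contributes a positive multiple of $\prod_i(\nu(u^i)+\sigma\rho(u^i))^{-1}$ when all factors are positive, and diverges otherwise. This proves the first statement.

For the second, note that $\rho_f\asymp\max\{|x_1|^2,\dots,|x_r|^2,\rho_g\}$. For $\sigma<-r/2$, the integral of $\rho_f^{2\sigma}$ over $x_1,\dots,x_r$ is comparable to $\rho_g^{2\sigma+r}$.
\end{proof}

\begin{lemma}\label{l:lattice}
Let $Q$ be the set of lattice points in a finite Boolean combination of rational polyhedra in $\R^I_{\ge0}$. Suppose $N-\rho$ is bounded on $Q$. Then $\sum_{u\in Q}L^{-\nu(u)}T^{N(u)}$ is a finite sum of monomials divided by products $\prod_i(1-L^{-a_i}T^{b_i})$. In each product $b_i>0$ and $a_i/b_i\ge\lambda$, with equality for at most $e$ factors.
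\end{lemma}

\begin{proof}
The set $Q$ is a finite disjoint union of sets $u^0+\N u^1+\dots+\N u^l$, with $u^1,\dots,u^l$ linearly independent \cite{ES69}. Since $N-\rho$ is piecewise linear and bounded on such a set, it vanishes on the cone spanned by $u^1,\dots,u^l$. Thus $\nu(u^i)\ge\lambda N(u^i)>0$. The generators for which equality holds span a cone on which $\nu=\lambda\rho$, so there are at most $e$ of them.
\end{proof}

\subsection{The motivic zeta function}

\begin{proposition}\label{p:motivic}
Both $Z_\mot(T)$ and $Z_{\mot,U}(T)$ are bounded by $(\lambda,e)$.
\end{proposition}

\begin{proof}
All arcs and jets in this proof are based in $W$, where $W=\{0\}$ or $W=U$. Consider an arc for which $\varrho:=\min_z\ord R_z$ is finite. Its \emph{type} consists of $\varrho$, the first direction $z$ attaining the minimum, and $b=\ord f_1$ in that direction. Put $m_0=\lfloor\varrho\rfloor+1$. Only orders at most $b\le\varrho$ enter the computation of $\ord R_z$, so the type is determined by the $(m_0-1)$-jet. There are finitely many types for each $m_0$.

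Fix a type and $m\ge m_0$. Let $Y_m$ be the set of $m$-jets of this type with $f\equiv0\bmod t^m$. Let $Y_m^c$ be the subset on which the coefficient of $t^m$ in $f$ is $c$. We have $m-b>\ord\delta_z$. By Lemma~\ref{l:hensel}, adding $\xi t^{m-b}$ to $z$ preserves $Y_m$ and the leading coefficient $\ac f_1$, and it adds $\xi\cdot\ac f_1$ to the coefficient of $t^m$ in $f$. Therefore
\begin{equation}\label{e:equidistribution}
[Y_m]=\L\,[Y_m^0].
\end{equation}
Taking $\xi=1/\ac f_1$ gives a $\mu_m$-equivariant isomorphism $Y_m^0\to Y_m^1$.

The action of $\mu_m$ on $Y_m^0$ extends to $\G_m$. A $\G_m$-variety is stratified by its fixed locus and by products $\G_m\times W'$, with the action given by a character on the first factor. So $[Y_m^0]$ equals the class of the same variety with trivial action. Since $Y_{m+1}\to Y_m^0$ is an $\A^n$-bundle, we obtain
\[
[Y_m^1]\,\L^{-mn}=\L^{-(m-m_0)}\,[Y_{m_0}^1]\,\L^{-m_0n}\quad\text{in }\M .
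\]

The variety $X_m$ is the disjoint union of the locus where $\ord\rho=m$ and the sets $Y_m^1$ for the types with $m_0\le m$. The types with $m_0=m$ make up the locus $m-1\le\ord\rho<m$. By the change of variables formula, the arcs with contact vector $u\in\Z_{>0}^I$ contribute $(\L-1)^{|I|-1}[\widetilde E_I^\circ]\L^{-\nu(u)}$ to the coefficient of $T^{N(u)}$; see the proof of \cite[Theorem~2.4]{DL02}. Here $\widetilde E_I^\circ$ is the usual cyclic cover of $E_I^\circ\cap\pi^{-1}(W)$. Hence the zeta function equals
\[
\sum_{I\neq\emptyset}(\L-1)^{|I|-1}[\widetilde E_I^\circ]\Bigg(\sum_{N(u)=\rho(u)}+\ \frac1{1-\L^{-1}T}\sum_{0<N(u)-\rho(u)\le1}\Bigg)\L^{-\nu(u)}T^{N(u)},
\]
with $u\in\Z^I_{>0}$ in both inner sums. Now apply Lemma~\ref{l:lattice}.
\end{proof}

\subsection{Igusa's zeta function}

\begin{proposition}\label{p:padic}
If $\Phi$ is supported near $0$, then $(1-q^{-1-s})Z_{\Phi,\chi}(s)$ is holomorphic for $\Re(s)>-\lambda$. Its poles on $\Re(s)=-\lambda$ have order at most $e$.
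\end{proposition}

\begin{proof}
Work on a small polydisc in our coordinates. Choose $c\in\N$ so that the polydisc and $\Phi$ are invariant under translations of size less than $q^{-c}\sup\delta_z$. Define types as above, and now put $m_0=\lfloor\varrho\rfloor+c+1$.

Consider the points of a given type with $\ord f\ge m_0$. By Lemma~\ref{l:hensel}, they meet each line in direction $z$ in a disjoint union of discs $\{|h|<q^{-c}\delta_z\}$. On each disc $\Phi$ is constant. Also $f$ maps the disc bijectively onto $\{\ord\ge m_0\}$, multiplying measure by a constant. So the integral over these points vanishes if $\chi\ne1$. If $\chi=1$, it is $(1-q^{-1-s})^{-1}$ times the integral over the part where $\ord f=m_0$.

It therefore suffices to treat the integrals over
\[
\{\ord f-\ord\rho\le c\}\qquad\text{and}\qquad\{c<\ord f-\ord\rho\le c+1\}.
\]
Partition the preimage of the polydisc in $Y(K)$ into finitely many charts. We choose them so that $\Phi$ is constant, and so that $f$, the Jacobian, and the norms of the ideals $(f,f_j)$ are monomials times factors of constant absolute value. We also require $\chi\circ\ac$ to be constant on the unit factor of $f$.

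By Lemma~\ref{l:truncate}, on each chart $\ord f-\ord\rho$ is a piecewise affine function of the vector $u$ of orders of the local equations of the $E_i$. It differs from $N(u)-\rho(u)$ by a bounded amount. Up to entire factors, both integrals are thus sums of series as in Lemma~\ref{l:lattice}, with $L=q$ and $T=q^{-s}$.
\end{proof}

\section{An area theorem for polynomials}\label{sec:area}

\subsection{Overview}

This section concerns one complex variable, and its notation is independent of the previous sections. Let $P$ be a monic polynomial of degree $d\ge2$ with distinct roots $y_1,\dots,y_d$. Put
\[
p_i=P'(y_i),\qquad \delta_i=\min_{j\ne i}|y_i-y_j|,\qquad G_P(\sigma)=\sum_i|p_i|^{2\sigma}\delta_i^{2\sigma+2}.
\]
The integral $I_P(\sigma)=\int_\C|P|^{2\sigma}dA$ converges for $-1<\Re(\sigma)<-1/d$. By subtracting the leading term near each root, we continue it to $\Re(\sigma)>-3/2$, with a simple pole at $-1$. For $0<\kappa<1/2$ this gives
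\begin{equation}\label{e:finitepart}
I_P(-1-\kappa)=\lim_{\epsilon\to0}\Big(\int_{\Omega_\epsilon}|P|^{-2-2\kappa}dA-\frac\pi\kappa\,\epsilon^{-2\kappa}\sum_i|p_i|^{-2-2\kappa}\Big),
\end{equation}
where $\Omega_\epsilon$ is the complement of the discs of radius $\epsilon$ about the roots.

\begin{theorem}\label{thm:area}
For $0<\kappa<1/d$, we have $-I_P(-1-\kappa)\gtrsim G_P(-1-\kappa)$, with a constant independent of $P$.
\end{theorem}

\subsection{The continued integral is minus a square}

Fix $0<\kappa<1/d$. For a polynomial $g$ of degree at most $d-2$, let
\[
\eta_g=gP^{\kappa-1}dy,\qquad \langle g,h\rangle=\int_\C g\bar h\,|P|^{2\kappa-2}dA,\qquad\|g\|^2=\langle g,g\rangle .
\]
The integral converges at the roots because $\kappa>0$, and at infinity because $d\kappa<1$.

\begin{lemma}\label{l:square}
There is a polynomial $h$ of degree at most $d-2$ such that $I_P(-1-\kappa)=-\|h\|^2$ and, for all $g$ of degree at most $d-2$,
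\begin{equation}\label{e:pairing}
\langle g,h\rangle=-\frac\pi\kappa\sum_i\frac{g(y_i)}{p_i^2}.
\end{equation}
\end{lemma}

\begin{proof}
Consider the smooth multivalued forms on $\C\smallsetminus\{y_1,\dots,y_d\}$ that have the same monodromy as $P^{-\kappa}$. Both $\omega=P^{-1-\kappa}dy$ and $\bar\eta_g$ are closed forms of this kind. The twisted de Rham cohomology vanishes in degrees $0$ and $2$, and the Euler characteristic is $1-d$. So $H^1$ has dimension $d-1$.

The monodromy is nontrivial around each root and around infinity. Near these points a primitive is therefore unique, and is found by integrating series term by term. The primitives below are $O(|y|^{d\kappa-1})$ at infinity and the forms are $O(|y|^{d\kappa-2})$. Thus infinity contributes nothing to Stokes' formula.

Suppose $\bar\eta_g=d\phi$. Then $\phi=O(|y-y_i|^\kappa)$ near $y_i$, so $\int\bar\eta_g\wedge\eta_g=\int d(\phi\,\eta_g)=0$ and $g=0$. By comparing dimensions, every class in $H^1$ is the class of some $\bar\eta_g$. Hence $\omega-\bar\eta_h=d\phi$ for some $h$ and $\phi$. Near $y_i$ we have $\phi=\psi_i-\bar\chi_i$, where $d\psi_i=\omega$, $d\chi_i=\eta_h$, and
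\[
\psi_i=-\frac{P^{-\kappa}}{\kappa p_i}\big(1+O(y-y_i)\big),\qquad
\chi_i=\frac{P^{\kappa}}{\kappa p_i}\big(h(y_i)+O(y-y_i)\big),
\]
with holomorphic error terms. Write $\oint_i$ for the counterclockwise integral over $|y-y_i|=\epsilon$. Since $d\phi\wedge\eta_g=\eta_g\wedge\bar\eta_h$, Stokes' formula and the residue theorem give
\[
\langle g,h\rangle=-\frac{\sqrt{-1}}2\lim_{\epsilon\to0}\sum_i\oint_i\psi_i\,\eta_g=-\frac\pi\kappa\sum_i\frac{g(y_i)}{p_i^2}.
\]
Here we dropped the terms $\oint_i\bar\chi_i\eta_g=O(\epsilon^{2\kappa})$. This proves \eqref{e:pairing}.

Similarly, $\omega\wedge\bar\omega=d(\phi\,\bar\omega)$, so
\[
\int_{\Omega_\epsilon}|P|^{-2-2\kappa}dA=-\frac{\sqrt{-1}}2\sum_i\oint_i\psi_i\,d\bar\psi_i+\frac{\sqrt{-1}}2\sum_i\overline{\oint_i\chi_i\,\omega}.
\]
The first term is $\frac\pi\kappa\epsilon^{-2\kappa}\sum_i|p_i|^{-2-2\kappa}+O(\epsilon^{1-2\kappa})$. The residues of the forms $\chi_i\omega$ add up to $\kappa^{-1}\sum_ih(y_i)/p_i^2$, which is $-\|h\|^2/\pi$ by \eqref{e:pairing}. So the second term is $-\|h\|^2$. Now compare with \eqref{e:finitepart}.
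\end{proof}

\subsection{Proof of the lower bound}

\begin{lemma}\label{l:partner}
For each $a$ there is an index $b\ne a$ with $|y_a-y_b|\lesssim\delta_a$ and $|1/p_a-1/p_b|\ge1/|p_a|$.
\end{lemma}

\begin{proof}
For $T=2^d4^j\delta_a$ with $0\le j<d$, the $d$ annuli $T/2<|y-y_a|<2T$ are disjoint. Choose one that contains no root. Let $C$ be the set of $i$ with $|y_i-y_a|\le T/2$. It has at least two elements.

On the circle $|y-y_a|=T$ we have $|y-y_i|\ge|y_a-y_i|/2$ for all $i\neq a$. For a root nearest to $y_a$, we have $|y-y_i|\ge T/2$. Hence $|P|\ge2^{1-d}T^2|p_a|/\delta_a$ on this circle, and
\[
\Big|\sum_{i\in C}\frac1{p_i}\Big|=\frac1{2\pi}\Big|\oint\frac{dy}P\Big|\le\frac{2^{d-1}\delta_a}{T|p_a|}\le\frac1{|p_a|}.
\]
It follows that $\big|\sum_{b\in C\smallsetminus\{a\}}(1/p_a-1/p_b)\big|\ge(|C|-1)/|p_a|$. One of the $|C|-1$ terms is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
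Fix $a$, choose $b$ as in Lemma~\ref{l:partner}, and put $D=|y_a-y_b|\asymp\delta_a$. Let $g=P/\big((y-y_a)(y-y_b)\big)$. By \eqref{e:pairing},
\[
|\langle g,h\rangle|=\frac\pi{\kappa D}\Big|\frac1{p_a}-\frac1{p_b}\Big|\gtrsim\frac1{D|p_a|}.
\]
On the other hand, $|g(y)|\le D^{-1}|p_a|\,(1+|y-y_a|/\delta_a)^{d-2}$. Substituting $y=y_a+(y_b-y_a)\zeta$, we get
\[
\|g\|^2\lesssim|p_a|^{2\kappa}D^{2\kappa-2}\int_\C|\zeta|^{2\kappa-2}|\zeta-1|^{2\kappa-2}(1+|\zeta|)^{2\kappa(d-2)}dA .
\]
The last integral is finite because $0<\kappa<1/d$. By the Cauchy--Schwarz inequality,
\[
-I_P(-1-\kappa)=\|h\|^2\ge\frac{|\langle g,h\rangle|^2}{\|g\|^2}\gtrsim|p_a|^{-2-2\kappa}\delta_a^{-2\kappa}.
\]
Averaging over $a$ proves the theorem.
\end{proof}

\section{The threshold and the minimal exponent}\label{sec:minimal}

\subsection{Reduction to a family of polynomials}

Until Section~\ref{ss:proofs} we assume $r=0$ and work in a small neighborhood of $0\in\C^n$. Let $\ell_1\le\dots\le\ell_d$ be the distances from $y$ to the $d$ small zeros of $f(\cdot,w)$. Put $\rho^*=\ell_2^2\,\ell_3\cdots\ell_d$.

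\begin{lemma}\label{l:roots}
We have $\rho\asymp\rho^*$.
\end{lemma}

\begin{proof}
By Weierstrass preparation, $|f|\asymp\ell_1\cdots\ell_d\le\rho^*$. Cauchy's estimates on the disc of radius $\ell_2$ about $y$ give $|f_j|\lesssim\rho^*/\ell_2^{\,j}$ for $j\le d$.

As in Lemma~\ref{l:hensel}, $|f_j|\delta_y^{j-1}\le|f_1|$ for all $j\ge2$. So $f(\cdot,w)$ is injective on the disc of radius $c\delta_y$ about $y$, for an absolute constant $c>0$. That disc contains at most one zero, and hence $\delta_y\lesssim\ell_2$. Thus $R_y\lesssim\rho^*$, and $\rho\lesssim\rho^*$.

Conversely, if $\ell_1/\ell_2$ is bounded below, then $|f|\gtrsim\rho^*$. If it is sufficiently small, the product rule gives $|f_1|\asymp\ell_2\cdots\ell_d$. Cauchy's estimates then give $\delta_y\gtrsim\ell_2$, so $R_y\gtrsim\rho^*$.
\end{proof}

By Levinson's theorem \cite{Lev61}, or by the versality of the standard unfolding of $y^d$, there is a holomorphic change of coordinates $(y,w)\mapsto(\tilde y,w)$ after which $f=P_w(\tilde y)$. Here $P_w$ is monic of degree $d$, depends holomorphically on $w$, and $P_0=\tilde y^d$. This change alters distances on each line, and the volume form, by bounded factors. We use the new coordinates and drop the tilde. We work on $\{|y|<2\epsilon\}\times B$, where the ball $B$ is so small that all roots of $P_w$ satisfy $|y|\le\epsilon/4$.

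Suppose $f$ is reduced. Then $P_w$ has distinct roots for almost all $w$, and we use the notation of Section~\ref{sec:area}. Let $D_i$ be the disc $|y-y_i|<\delta_i/2$.

\begin{lemma}\label{l:HG}
For $\sigma<-1/2$, we have $H(\sigma)\asymp\int_BG_{P_w}(\sigma)\,dw$.
\end{lemma}

\begin{proof}
On $D_i$ we have $\rho^*\asymp|p_i|\delta_i$, which gives the lower bound. If $y_i$ is the root nearest to $y$, then $|y-y_j|\ge\max\{|y-y_i|,|y_i-y_j|/2\}$ for $j\ne i$. Therefore $\rho^*\gtrsim(|y-y_i|+\delta_i)^2|p_i|/\delta_i$. The integral over $\C$ of the $2\sigma$th power of the right side is a constant times $|p_i|^{2\sigma}\delta_i^{2\sigma+2}$.
\end{proof}

\subsection{Comparison with the archimedean zeta function}

\begin{lemma}\label{l:upper}
Suppose $f$ is reduced and $\lambda\ge1$. For a test function $\Phi$, put
\[
J_w(\sigma)=(\sigma+1)\int\Phi(y,w)\,|P_w(y)|^{2\sigma}dA,
\]
continued analytically in $\sigma$. On the strip $-\min\{\lambda,3/2\}<\Re(\sigma)<-3/4$, the function $\widetilde Z_\Phi$ is holomorphic and equals $\int_BJ_w\,dw$. There $|\widetilde Z_\Phi(\sigma)|\lesssim H(\Re\sigma)$, uniformly on bounded sets that stay away from $\Re(\sigma)=-3/2$.
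\end{lemma}

\begin{proof}
On $D_i$ the integrand is $|p_i|^{2\sigma}|y-y_i|^{2\sigma}\big(\Phi(y_i,w)+O(|y-y_i|/\delta_i)\big)$. The main term integrates to $\pi\Phi(y_i,w)|p_i|^{2\sigma}(\delta_i/2)^{2\sigma+2}/(\sigma+1)$. The error is integrable for $\Re(\sigma)>-3/2$, with integral $O(G_{P_w}(\Re\sigma))$.

Outside the discs we have $\ell_2\le3\ell_1$, and so $|P_w|\ge\rho^*/3$. By the proof of Lemma~\ref{l:HG}, it follows that $|J_w(\sigma)|\lesssim G_{P_w}(\Re\sigma)$. Lemmas~\ref{l:H} and~\ref{l:HG} now show that $\int J_w\,dw$ is holomorphic on the strip and satisfies the stated bound. It agrees with $\widetilde Z_\Phi$ for $\Re(\sigma)>-1$, by Fubini's theorem.
\end{proof}

\begin{theorem}\label{thm:comparison}
We have $\lambda\ge\min\{\ta,1+1/d\}$. If $\lambda=\ta<1+1/d$, then $e\le\tm$. If $1<\ta<1+1/d$, then $(\lambda,e)=(\ta,\tm)$.
\end{theorem}

\begin{proof}
For the first two statements, we may assume that $\lambda\le\ta$ and $\lambda<1+1/d$. Take $\Phi=\phi_1(y)\phi_2(w)$, where $0\le\phi_1,\phi_2\le1$, $\phi_1=1$ on $|y|\le\epsilon$, and $\phi_2=1$ near $0$. Compute $H$ on a neighborhood of the above form, inside the locus $\Phi=1$. We claim that
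\begin{equation}\label{e:claim}
H(\sigma)\lesssim|\widetilde Z_\Phi(\sigma)|+1\qquad\text{as }\sigma\downarrow-\lambda .
\end{equation}
Given this, Lemma~\ref{l:H} shows that $\widetilde Z_\Phi$ has a pole of order at least $e$ at $-\lambda$. Theorem~\ref{thm:bernstein} then forces $\lambda=\ta$ and $e\le\tm$.

If $\lambda<1$, then \eqref{e:claim} follows from $\rho\ge|f|$. Otherwise $\ta\ge1$, so $f$ is reduced and Lemma~\ref{l:upper} applies. If $\lambda=1$, the integral defining $J_w(\sigma)$ converges, and the discs $D_i$ alone give $J_w(\sigma)\gtrsim\phi_2(w)G_{P_w}(\sigma)$, uniformly as $\sigma\downarrow-1$.

If $\lambda>1$, write $\sigma=-1-\kappa$, where $\kappa$ stays in a compact subset of $(0,1/d)$. The integral of $(1-\phi_1)|P_w|^{2\sigma}$ over $\C$ is bounded independently of $w$. By Theorem~\ref{thm:area},
\[
J_w(\sigma)=\phi_2(w)\big(-\kappa I_{P_w}(\sigma)+O(1)\big)\ge\phi_2(w)\big(c\,G_{P_w}(\sigma)-C\big),
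\]
for constants $c,C>0$. In both cases \eqref{e:claim} follows by integrating over $w$ and using Lemma~\ref{l:HG}.

Finally, suppose $1<\ta<1+1/d$. We have shown that $\lambda\ge\ta$. By Theorem~\ref{thm:DLY}, some $\widetilde Z_\Phi$ has a pole of order $\tm$ at $-\ta>-3/2$. Lemmas~\ref{l:upper} and~\ref{l:H} then give $\lambda\le\ta$ and $\tm\le e$.
\end{proof}

\subsection{Proofs of the main bounds}\label{ss:proofs}

\begin{proof}[Proof of Theorems~\ref{thm:motivic} and~\ref{thm:padic}]
Apply Theorem~\ref{thm:comparison} to $g$. By \eqref{e:TS} and Lemma~\ref{l:H}, we get $\lambda(f)\ge\min\{\ta,\theta\}$. We also get $e(f)\le\tm$ if $\lambda(f)=\ta<\theta$. Now use Propositions~\ref{p:motivic} and~\ref{p:padic}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:corank}]
Take $r$ to be the rank of the Hessian. If $g\neq0$, then $d\ge3$, so $\ta(g)\le4/d\le1+1/d$ and $\ta\le\theta$. If $g=0$, Section~\ref{sec:hensel} applies with the direction $y$ omitted, and $\lambda=r/2=\ta$.
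\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
This is the last statement of Theorem~\ref{thm:comparison}, combined with \eqref{e:valuative} and the definition of $(\lambda,e)$.
\end{proof}

\section{The order of the pole}\label{sec:order}

In this section $r=0$ and $1<\lambda<1+1/d$. We extend scalars to $\C$, and we consider all arcs on $U$.

\subsection{Two refinements of the valuative inequality}

\begin{lemma}\label{l:thicken}
Let $v$ be a divisorial valuation centered on $U$, and let $m,\tau$ be positive rational numbers. Suppose $v(f_i)\ge m-i\tau$ for $0\le i\le d$, with equality for some $i=j\ge2$. Then, for every regular function $h$ with $\partial_yh\ne0$,
\[
A(v)\ge\lambda m+v(h)-v(\partial_yh)-\tau .
\]
\end{lemma}

\begin{proof}
Consider $U\times_{\A^{n-1}}U$ near the diagonal. It has \'etale coordinates $(y,y',w)$ and projections $p,p'$ to $U$. Let $\tilde v$ be the monomial extension of $v$ along $p$ with $\tilde v(y'-y)=\tau$. It is divisorial, with $A(\tilde v)=A(v)+\tau$. Its restriction $v'$ along $p'$ is nontrivial, hence divisorial, and is given by
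\[
v'(\varphi)=\min_{i\ge0}\big(v(\partial_y^i\varphi)+i\tau\big).
\]
The hypothesis for $i=d$ gives $d\tau\ge m$, so $v(f_i)\ge m-i\tau$ for all $i$. Hence $v'(f)\ge m$, $v'(f_1)\ge m-\tau$, and $v'(f_j)\le m-j\tau$. It follows that $v'(\rho)\ge m$, and so $A(v')\ge\lambda m$ by \eqref{e:valuative}.

A wedge of forms $d\varphi_i/\varphi_i$ has at most a logarithmic pole along any divisor. So, for any divisorial valuation $v_0$ and any tuple $\varphi$ of as many nonzero rational functions as there are coordinates,
\[
A(v_0)+v_0(\Jac\varphi)\ge\sum_iv_0(\varphi_i).
\]
Equality holds for a uniformizer together with lifts of a transcendence basis of the residue field. Choose such a tuple $\varphi$ for $v'$. Apply the inequality to $\tilde v$ and the tuple $(p^*h,p'^*\varphi)$, whose Jacobian is $\pm p^*(\partial_yh)\cdot p'^*\Jac\varphi$. The result is $A(v)+\tau+v(\partial_yh)\ge v(h)+A(v')$.
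\end{proof}

For a valuation or an arc, and a positive integer $m$, put
\[
\tau_m:=\max_{1\le j\le d}\frac{m-v(f_j)}j\in[m/d,\,m].
\]
Then $v(\rho)\ge m$ if and only if $v(f)\ge m$ and this maximum is attained by some $j\ge2$.

\begin{lemma}\label{l:gain}
Let $v$ be a $\Z$-valued divisorial valuation centered on $U$, with $v(\rho)\ge m$.
\begin{enumerate}
\item If $\tau_m\notin\Z$, then $A(v)\ge\lambda m+1/d$.
\item If $v(f)>m$, then $A(v)\ge\lambda m+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose $j\ge2$ attaining $\tau_m$. Then $j\tau_m\in\Z$, and $v(f_{j-1})-v(f_j)$ is an integer that is at least $\tau_m$. It is therefore at least $\tau_m+1/j$. Apply Lemma~\ref{l:thicken} with $h=f_{j-1}$.

For (2), put $\varrho=v(\rho)$. If $\varrho\ge m+1$, use \eqref{e:valuative}. Otherwise $\varrho=v(R_y)=v(f_1)+v(\delta_y)$. Apply Lemma~\ref{l:thicken} with $\varrho$ in place of $m$, with $\tau=v(\delta_y)$, and with $h=f$. It gives $A(v)\ge\lambda\varrho+(m+1)-\varrho\ge\lambda m+1$.
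\end{proof}

\subsection{Counting components}

For a cylinder $C$ of arcs, let $\mu(C)\in\Z[L^{\pm1/2}]$ be the weight polynomial of its motivic measure. We normalize it so that its leading term is $L^{-\codim C}$ times the number of components of least codimension. Define
\[
S_m=\{\ord\rho\ge m\},\qquad S_m^+=S_m\cap\{\ord f>m\},\qquad \Delta_m=\mu(S_m)-L\,\mu(S_m^+).
\]
The arcs with contact vector $u$ form a cylinder of codimension $\nu(u)$, which is the log discrepancy of the corresponding monomial valuation. So \eqref{e:valuative} and Lemma~\ref{l:gain} give
\begin{equation}\label{e:codims}
\begin{gathered}
\codim S_m\ge\lambda m,\qquad \codim S_m^+\ge\lambda m+1,\\
\codim\big(S_m\cap\{\tau_m\notin\Z\}\big)\ge\lambda m+1/d .
\end{gathered}
\end{equation}

\begin{lemma}\label{l:sign}
Let $M\ge2$ be an integer with $\lambda M\in\Z$. Let $c_M$ be the number of components of $S_M$ of codimension $\lambda M$. Then the coefficient of $L^{1-\lambda M}$ in $\Delta_{M-1}$ is at most $-c_M$.
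\end{lemma}

\begin{proof}
Put $m=M-1$. Since $1<\lambda<2$, \eqref{e:codims} gives $\codim S_m\ge\lambda M-1$ and $\codim S_m^+\ge\lambda M$. So the coefficient is the number of components of $S_m$ of codimension $\lambda M-1$, minus the number of components of $S_m^+$ of codimension $\lambda M$. We divide both sets according to the value $\tau$ of $\tau_m$.

Suppose $\tau\in\Z$. Adding $\xi t^\tau$ to $y$ defines a free action of $\G_a$ on this part of $S_m$. On each orbit, the coefficient of $t^m$ in $f$ is a polynomial in $\xi$ of degree at least $2$. Hence $S_m^+$ meets every orbit in a finite nonempty set, and the contribution of this part is at most $0$.

Now consider the part where $\tau\notin\Z$. There $S_m$ has codimension at least $\lambda m+1/d>\lambda M-1$, so only $S_m^+$ contributes. By \eqref{e:codims}, $\tau_M$ is an integer on a dense subset of each of the $c_M$ components of $S_M$. These subsets lie in $S_m^+$. Since $\tau_M$ is attained by some $j\ge2$, we have $\tau_M-1/2\le\tau_m<\tau_M$ on them, and so $\tau_m\notin\Z$. The contribution of this part is therefore at most $-c_M$.
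\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By Theorem~\ref{thm:comparison}, $(\lambda,e)=(\ta,\tm)$. So Proposition~\ref{p:motivic} gives the upper bound.

Put $z_m=\mu(\ord f=m)$. Up to a factor independent of $m$, this is obtained from the coefficient of $T^m$ in $Z_{\mot,U}$ by taking the weight polynomial of $\hat\mu$-invariant cohomology. That operation is $\Z[\L^{\pm1}]$-linear.

Suppose $Z_{\mot,U}$ were bounded by $(\lambda,e-1)$. In $(1-L^{-1}T)\sum_mz_mT^m$, substitute $T=L^\lambda X$ and expand in decreasing powers of $L$. The coefficient of $L^0$ is then a polynomial in $X$ divided by $(1-X^b)^{e-1}$. Hence the constant term of $L^{\lambda M}(z_M-L^{-1}z_{M-1})$ is $o(M^{e-1})$.

By \eqref{e:equidistribution}, the arcs outside $S_m$ cancel in $\mu(\ord f\ge m)-L\mu(\ord f>m)$, so this difference equals $\Delta_m$. Therefore
\[
L^{\lambda M}(z_M-L^{-1}z_{M-1})=L^{\lambda M-1}(\Delta_M-\Delta_{M-1}).
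\]
By \eqref{e:codims}, $\Delta_M$ has degree at most $-\lambda M$. By Lemma~\ref{l:sign}, the constant term is thus at least $c_M$ when $\lambda M\in\Z$. But $c_M$ is at least the number of contact vectors $u$ with $\rho(u)=M$ and $\nu(u)=\lambda M$. There is a rational cone of dimension $e$ on which $\nu=\lambda\rho$, so $c_M\gtrsim M^{e-1}$ for sufficiently divisible $M$. This is a contradiction.

If the singularity is isolated, $Z_{\mot,U}-Z_\mot$ is a constant multiple of $T/(1-\L^{-1}T)$, and the last statement follows.
\end{proof}

\section{Beyond the range $1+1/d$}

Example~\ref{ex:sum} shows that $\lambda$ can be smaller than $\ta$ once $\ta>1+1/d$. The strict inequality in our statements about multiplicities is also needed for this method: the polynomial $y^3+w_1w_2w_3$ has $\lambda=\ta=4/3$, but $e=3$ and $\tm=2$. Neither example contradicts the monodromy conjecture. They show that, in this range, there is cancellation between different lines.

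A natural next step is to replace the lines by linear spaces of higher dimension. This would require a substitute for Lemma~\ref{l:hensel} in several variables, describing the largest sets on which the values of $f$ are equidistributed. We have not found such a statement that holds in the Grothendieck ring.

\end{document}
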